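# Multi-Doublet Higgs Sectors: Optimal Bounds on the Approach to the Decoupling Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the additional scalars of a multi-doublet Higgs sector are heavy, the couplings of the light Higgs boson approach their Standard Model values. I determine the slowest possible approach at tree level, for any number of doublets and with or without CP violation, assuming only that the potential is bounded from below and satisfies perturbative unitarity. The largest deviation of the $hVV$ coupling is found in closed form at finite heavy mass. For heavy masses above 1 TeV, so is the allowed range of the ratio of the $hhh$ and $hVV$ couplings. One explicit model attains both bounds. If all additional scalars are heavier than 712 GeV, the vacuum is the global minimum and the only symmetry-breaking stationary point of the potential.

## 1. Introduction

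The scalar discovered at 125 GeV closely resembles the Higgs boson of the Standard Model. This is expected in an extended Higgs sector whose other states have a large mass $M$ [1]. Haber [2] formulated this decoupling limit for the general CP-conserving two-doublet model. He showed that for bounded quartic couplings the heavy states are nearly degenerate and $\cos(\beta-\alpha)=O(v^2/M^2)$, where $v=246$ GeV. The expansion was later developed systematically and extended to CP violation [3,4].

An expansion of this kind leaves three questions open. How large can the deviation of the $hVV$ coupling be at a given finite $M$, and can it grow with the number of doublets? What values can the Higgs self-coupling take? How heavy must the new states be before the vacuum is guaranteed to be unique?

Partial answers exist. Mass sum rules [5–7] hold at finite $M$ for any number of doublets, but they bound the $hVV$ deviation only by $O(v^2/M^2)$, whereas its true size is $O(v^4/M^4)$. For two doublets, the unitarity conditions [8,9] and the conditions for boundedness from below [10] are known. Their consequences for the heavy masses and the self-couplings have been explored numerically [9,11].

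On the third question, Camacho *et al.* [12] recently found that two-doublet potentials with two minima cannot decouple, and obtained a mass limit of about 1 TeV from a numerical scan. For more doublets, light states are known to follow from spontaneous CP violation [13].

In this paper I answer the three questions for the most general model with $N\ge2$ doublets. Let $\kappa_V$ and $\kappa_\lambda$ be the tree-level $hVV$ and $hhh$ couplings in units of their Standard Model values. Define the Lee–Quigg–Thacker mass [14], for the criterion $|{\rm Re}\,a_0|\le\frac12$, by

$$m_U^2\equiv Lv^2\simeq(712\ {\rm GeV})^2,\qquad L=8\pi/3 .$$

Suppose that every neutral scalar other than $h$ that couples to $VV$ has mass at least $M>m_U$. I shall prove that

$$\boxed{\,1-\kappa_V^2\ \le\ \frac{m_h^2\,(m_U^2-m_h^2)}{(M^2-m_h^2)(M^2+m_h^2-m_U^2)}\,}\tag{1}$$

If in addition $M^2\ge2m_U^2-m_h^2$ and $m_h\le m_U/2$, then

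$$\boxed{\,1-\frac{2(m_U^2-m_h^2)}{M^2-m_h^2}\ \le\ \frac{\kappa_\lambda}{\kappa_V}\ \le\ 1\,}\tag{2}$$

For $m_h=125$ GeV the additional conditions amount to $M\gtrsim1$ TeV. Neither result can be improved for any $N$. I shall also prove that a second symmetry-breaking stationary point forces a second scalar to be no heavier than $m_U$.

Section 2 recalls the Higgs sector of the minimal supersymmetric model (MSSM) and uses it to construct a model that saturates eqs. (1) and (2). Section 3 derives the bounds for a general potential. Section 4 discusses their consequences for experiment, and section 5 concludes.

## 2. The MSSM Higgs Sector and an Extremal Model

For two doublets, write $r_{ab}=\Phi_a^\dagger\Phi_b$. In the conventions of ref. [2], the quartic potential is

$$V_4=\tfrac12\lambda_1r_{11}^2+\tfrac12\lambda_2r_{22}^2+\lambda_3r_{11}r_{22}+\lambda_4|r_{12}|^2+\left[\tfrac12\lambda_5r_{12}^2+(\lambda_6r_{11}+\lambda_7r_{22})r_{12}+{\rm h.c.}\right].\tag{3}$$

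At high energy, the $s$-wave amplitudes $16\pi a_0$ for two-body scalar scattering form a Hermitian matrix that is linear in the $\lambda_i$. Perturbative unitarity means that its eigenvalues lie in $[-3L,3L]$. Nothing below depends on the numerical value of $L$, so a stricter criterion simply lowers $m_U$.

I need the following facts about this matrix [8,9]. One eigenvalue is $\lambda_3-\lambda_4$. One block is a real symmetric $4\times4$ matrix $X$ with

$$\begin{gathered}X_{11}=3\lambda_1,\quad X_{22}=3\lambda_2,\quad X_{12}=2\lambda_3+\lambda_4,\quad X_{13}+iX_{14}=3\sqrt2\,\lambda_6,\\ X_{33},\,X_{44}=\lambda_3+2\lambda_4\pm3\,{\rm Re}\,\lambda_5 .\end{gathered}\tag{4}$$

If $\lambda_1=\lambda_2$, $\lambda_6=\lambda_7=0$ and $\lambda_5$ is real, the complete list of eigenvalues is

$$3\lambda_1\pm(2\lambda_3+\lambda_4),\quad\lambda_3+2\lambda_4\pm3\lambda_5,\quad\lambda_1\pm\lambda_4,\quad\lambda_1\pm\lambda_5,\quad\lambda_3\pm\lambda_4,\quad\lambda_3\pm\lambda_5 .\tag{5}$$

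In the tree-level MSSM, the CP-even squared-mass matrix is $m_Z^2\,dd^T+m_A^2\,uu^T$, where $d=(\cos\beta,-\sin\beta)$ and $u=(-\sin\beta,\cos\beta)$. It gives the familiar relations [2]

$$m_h^2+m_H^2=m_A^2+m_Z^2,\qquad m_h^2m_H^2=m_A^2m_Z^2\cos^22\beta,\qquad\cos^2(\beta-\alpha)=\frac{m_h^2(m_Z^2-m_h^2)}{m_A^2(m_H^2-m_h^2)},\tag{6}$$

where $\cos^2(\beta-\alpha)=1-\kappa_V^2$.

Now consider, for $\delta>0$, the potential

$$\begin{aligned}V_*={}&\tfrac12L\left(r_{11}-r_{22}-\tfrac12v^2\cos2\beta\right)^2+L\left(r_{11}r_{22}-|r_{12}|^2\right)\\&+2L({\rm Im}\,r_{12})^2+\delta\,|\Phi_1\sin\beta-\Phi_2\cos\beta|^2 .\end{aligned}\tag{7}$$

Each term is non-negative and vanishes at the neutral vacuum $(v_1,v_2)=v(\cos\beta,\sin\beta)$, which is therefore a global minimum. The quartic couplings are $\lambda_1=\lambda_2=-\lambda_5=L$, with all others zero. The eigenvalues (5) take the values $0,\pm L,2L,\pm3L$, so unitarity holds.

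The CP-even sector of $V_*$ is that of the MSSM with $m_Z^2\to m_U^2$ and $m_A^2\to\delta$. The other masses are $m_A^2=\delta+m_U^2$ and $m_{H^\pm}^2=\delta+\frac12m_U^2$. Given $m_h\le m_U<M$, choose

$$\delta=M^2+m_h^2-m_U^2,\qquad\cos^22\beta=\frac{m_h^2M^2}{\delta\,m_U^2}.\tag{8}$$

This is possible because $\delta m_U^2-m_h^2M^2=(M^2-m_U^2)(m_U^2-m_h^2)\ge0$. The CP-even masses are then $m_h$ and $M$, and $m_A>M$.

By eq. (6), this model gives equality in eq. (1). It also attains the lower limit of eq. (2), as eq. (21) will show. If $L$ in eq. (7) is lowered continuously to $m_h^2/v^2$ at fixed $m_h$ and $M$, then $1-\kappa_V^2$ and $\kappa_\lambda/\kappa_V$ sweep out the whole of their ranges in eqs. (1) and (2). Adding heavy doublets with no quartic couplings extends these examples to every $N$.

It remains to show that no other model gives larger deviations.

## 3. Decoupling Properties of the $N$-Doublet Model

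Collect the fields into a real vector $\phi\in\mathbb R^{4N}$ with $|\phi|^2=2\sum_a\Phi_a^\dagger\Phi_a$. The most general renormalizable gauge-invariant potential is

$$V(\phi)=V_2(\phi)+\tfrac18P(\phi),$$

where $V_2$ is quadratic and $P$ is quartic. I assume that $V$ is bounded from below and satisfies unitarity. I also assume that it has a neutral local minimum $\phi=ve$, with $|e|=1$, at which the physical scalars have positive squared masses. Neither CP nor any other global symmetry is imposed.

In the Higgs basis, $e$ and the three Goldstone directions make up the first doublet. Let $U$ be the real span of the other doublets. The Hessian $\mathcal M^2$ of $V$ annihilates the Goldstone directions and acts on the physical space $\mathbb Re\oplus U$. A neutral eigenvector $n_i$ of mass $m_i$ couples to $VV$ with relative strength $\kappa_i=e\cdot n_i$, so that $\sum_i\kappa_i^2=1$.

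The first step is to show that

$$0\le P(\phi)\le L|\phi|^4 .\tag{9}$$

The left inequality follows from boundedness from below. For the right one, view $\phi$ as a complex $2\times N$ matrix. By the singular value decomposition, a gauge transformation and a unitary change of doublet basis bring it to the form

$$\sqrt2\,\Phi_1=|\phi|\,(0,c_\gamma)^T,\qquad\sqrt2\,\Phi_2=|\phi|\,(s_\gamma,0)^T,$$

with all other doublets zero. Here $c_\gamma=\cos\gamma$ and $s_\gamma=\sin\gamma$.

The contact amplitudes among these two doublets form a principal submatrix of the full scattering matrix, so their couplings obey the two-doublet unitarity conditions. With $\xi=(c_\gamma^2,s_\gamma^2,0,0)$, eq. (4) gives

$$\begin{aligned}3P/|\phi|^4&=3\left(\lambda_1c_\gamma^4+\lambda_2s_\gamma^4+2\lambda_3c_\gamma^2s_\gamma^2\right)=\xi^TX\xi+2(\lambda_3-\lambda_4)c_\gamma^2s_\gamma^2\\&\le3L(c_\gamma^4+s_\gamma^4)+6Lc_\gamma^2s_\gamma^2=3L .\end{aligned}$$

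This proves eq. (9), which is the only property of the quartic couplings needed for the three main results.

The second step is to restrict $V$ to a plane. Take any unit vector $u\in U$ and let $\Pi=\{xe+yu\}$. On $\Pi$, $P$ is a non-negative quartic form in two variables. Its real linear factors have even multiplicity, and its other linear factors come in conjugate pairs. Hence $P=|q|^2$ for some complex quadratic form $q$.

Write $q(a,b)$ for the associated symmetric bilinear form. The identity $4q(a,b)=q(a+b)-q(a-b)$ and eq. (9) imply

$$|q(a,b)|\le\sqrt L\qquad\text{for all unit vectors }a,b\in\Pi.\tag{10}$$

On $\Pi$, the function $V-\frac18|q(\phi)-v^2q(e)|^2$ is a constant plus a quadratic form. It is stationary at $ve$, so that form has $e$ in its kernel. Therefore, for some real $\delta$,

$$V(\phi)-V(ve)=\tfrac18\left|q(\phi)-v^2q(e)\right|^2+\tfrac12\delta y^2\qquad(\phi\in\Pi).\tag{11}$$

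Potentials written as sums of squares are a familiar device [15]. Equation (11) shows that every potential has such a form on each plane, except that $\delta$ may be negative. Expanding it to second order gives the restriction of the mass matrix to $\Pi$:

$$\mathcal M^2_\Pi=v^2K+\delta\,uu^T,\qquad n\cdot Kn=|q(e,n)|^2 .\tag{12}$$

By eq. (10), the eigenvalues of the real symmetric matrix $K$ lie in $[0,L]$.

*The coupling to vector bosons.* Choose $u$ so that $\Pi$ contains $\mathcal M^2e$. Then $\mathcal M^2e=v^2Ke$. Since $K^2\le LK$, we have $|\mathcal M^2e|^2\le m_U^2\,e\cdot\mathcal M^2e$, or

$$\sum_i\kappa_i^2m_i^4\ \le\ m_U^2\sum_i\kappa_i^2m_i^2 .\tag{13}$$

This holds for any spectrum. By the Cauchy–Schwarz inequality it implies $\sum_i\kappa_i^2m_i^2\le m_U^2$, which is the type of sum rule found in refs. [5–7].

Now let $h$ be one neutral state, and let all the others with $\kappa_i\ne0$ have $m_i\ge M>m_U$. The function $m^2(m^2-m_U^2)$ increases for $m>m_U$, so eq. (13) gives

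$$(1-\kappa_V^2)\,M^2(M^2-m_U^2)\ \le\ \kappa_V^2\,m_h^2(m_U^2-m_h^2).\tag{14}$$

In particular $\kappa_V\neq0$ and $m_h\le m_U$. Solving for $1-\kappa_V^2$ yields eq. (1).

For $N=2$, let $Z_i$ denote the couplings (3) in the Higgs basis. Then eq. (13) reads

$$|Z_6|^2\le Z_1(L-Z_1).\tag{15}$$

As mathematics, eq. (15) is the classical Bernstein–Szegő inequality [16]. This states that $F'^2+k^2F^2\le k^2$ for a real trigonometric polynomial $F$ of degree $k$ with $|F|\le1$. Here $F=2P/L-1$ on the unit circle of $\Pi$, and $k=4$. The extremal polynomial is a pure cosine, which is the angular dependence of the MSSM $D$-term. This explains the role of the MSSM in section 2.

*The self-coupling.* For this derivation set $v=1$ and $\lambda=m_h^2$, and assume that $M^2\ge2L-\lambda$ and $\lambda\le L/4$. Write the eigenvector of $h$ as $n=ce+su$, where $c=\cos\theta=\kappa_V>0$, $s=\sin\theta\ge0$ and $u\in U$. On this plane let

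$$P=Z_1x^4+4Z_6x^3y+2Z_{345}x^2y^2+4Z_7xy^3+Z_2y^4,$$

with real coefficients. The $hhh$ coupling is $3\lambda\kappa_\lambda$, so $\lambda\kappa_\lambda$ is one quarter of the coefficient of $t^3$ in $P(e+tn)$:

$$\lambda\kappa_\lambda=Z_1c^3+3Z_6c^2s+Z_{345}cs^2+Z_7s^3 .\tag{16}$$

If $s=0$, then $Z_1=\lambda$ and $\kappa_\lambda=\kappa_V=1$. Assume therefore that $s>0$.

The eigenvectors of $\mathcal M^2_\Pi$ are $n$ and $(e-cn)/s=se-cu$. The latter is a combination of states of mass at least $M$. Call its eigenvalue $\lambda+\Delta$. Since $\mathcal M^2_\Pi e=Ke=Z_1e+Z_6u$,

$$Z_1=\lambda+s^2\Delta,\qquad Z_6=-cs\Delta,\qquad\Delta\ge M^2-\lambda\ge2(L-\lambda).\tag{17}$$

Consider first the upper limit in eq. (2). Inserting eq. (17) and $P=|q|^2$ into eq. (16) gives

$$\lambda\kappa_\lambda=\lambda c^3-s^2(2\Delta c^3-W),\qquad W\equiv Z_{345}c+Z_7s=2c\,|q(e,u)|^2+{\rm Re}\left[\overline{q(e,n)}\,q(u)\right].\tag{18}$$

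Since $\lambda+\Delta>L$, eq. (12) requires $\delta>0$. Hence $|q(e,n)|^2=\lambda-\delta s^2\le L/4$, and eq. (10) gives $W\le2Lc+L/2$.

On the other hand, eq. (1) gives $s^2\le\lambda/(2L)\le\frac18$, and $\Delta\ge\frac32L$. Thus $2\Delta c^3\ge\frac{21}8Lc\ge2Lc+L/2$, because $c>\frac45$. It follows that $\kappa_\lambda\le c^3\le\kappa_V$.

For the lower limit, I compare $P$ with an MSSM-like quartic that has the same $Z_1$ and $Z_6$. Define $L'$ and $\chi\in(0,\pi/2)$ by

$$Z_1=L'\sin^2\chi,\qquad Z_6=-L'\sin\chi\cos\chi .$$

Then $L'=(Z_1^2+Z_6^2)/Z_1$, and $K^2\le LK$ shows that $\epsilon\equiv L-L'\ge0$. Let

$$P_0=L'\left[(x^2-y^2)\sin\chi-2xy\cos\chi\right]^2 .$$

On the unit vector at angle $t$ from $e$, $P_0=L'\sin^2(\chi-2t)$. The $x^4$ and $x^3y$ terms of $P$ and $P_0$ agree, so $P=P_0+y^2Q$ for a real quadratic form $Q$. Equation (16) becomes

$$\lambda\kappa_\lambda=L'\sin(\chi-\theta)\sin(\chi-2\theta)+\tfrac12s^2Q(e,n).\tag{19}$$

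From eq. (17),

$$\begin{gathered}\lambda c=Z_1c+Z_6s=L'\sin\chi\,\sin(\chi-\theta),\qquad L'-\lambda=\frac{s^2\Delta(\lambda+\Delta)}{Z_1},\\ \frac{\sin(\chi-2\theta)}{\sin\chi}=1-2s^2-\frac{2c^2s^2\Delta}{Z_1}=1-\frac{2(L'-\lambda)}\Delta\ \ge0 .\end{gathered}\tag{20}$$

The first relation shows that $\theta<\chi$, and the last then shows that $\theta\le\chi/2$. Dividing eq. (19) by $\lambda c$ gives

$$\frac{\kappa_\lambda}{\kappa_V}=1-\frac{2(L'-\lambda)}\Delta+\frac{s^2\,Q(e,n)}{2L'\sin\chi\,\sin(\chi-\theta)} .\tag{21}$$

In the model (7), $L'=L$, $Q=0$ and $\Delta=M^2-\lambda$. This gives the equality claimed in section 2.

To bound $Q(e,n)$ in general, let $a$ and $b$ be the unit vectors at angles $\chi/2$ and $\chi/2+\pi/2$. At both, $P_0=0$ and $y\ne0$. So $P\ge0$ requires $Q(a)\ge0$ and $Q(b)\ge0$.

At $w=(a+b)/\sqrt2$ we have $P_0=L'$ and $y^2\ge\frac12$. So $P\le L$ requires $Q(w)\le2\epsilon$, and therefore

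$$Q(a,b)=Q(w)-\tfrac12\left[Q(a)+Q(b)\right]\le2\epsilon .$$

Expanding $e$ and $n$ in the basis $a,b$ and using $\theta\le\chi/2$,

$$\begin{aligned}Q(e,n)&=Q(a)\cos\tfrac\chi2\cos\left(\tfrac\chi2-\theta\right)+Q(b)\sin\tfrac\chi2\sin\left(\tfrac\chi2-\theta\right)-Q(a,b)\sin(\chi-\theta)\\&\ge-2\epsilon\sin(\chi-\theta).\end{aligned}$$

Since $s^2\Delta<Z_1<L'\sin\chi$, the last term of eq. (21) is at least $-\epsilon/\Delta$. Hence $\kappa_\lambda/\kappa_V\ge1-2(L-\lambda)/\Delta$. Together with $\Delta\ge M^2-\lambda$, this completes the proof of eq. (2).

*The vacuum.* I now restore $v$ and drop all assumptions about $M$. Suppose that $\phi'$ is not gauge equivalent to $ve$, and that one of the following holds:

(i) $V(\phi')\le V(ve)$;

(ii) $\phi'$ is a nonzero stationary point of $V$.

After a gauge transformation, $\phi'=xe+yu$ for some unit $u\in U$. Along $e$, the potential is $\frac18|q(e)|^2(x^2-v^2)^2$ plus a constant, and $q(e)\ne0$ because the physical masses are positive. So $y\ne0$ in both cases. I claim that on this plane

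$$\mathcal M_\Pi^2\le m_U^2 .\tag{22}$$

If $\delta\le0$, this follows at once from eq. (12). In case (i), eq. (11) forces $\delta\le0$. Only case (ii) with $\delta>0$ remains.

Put $D=q(\phi')-v^2q(e)$. Stationarity of eq. (11) at $\phi'$ means that

$$\tfrac12{\rm Re}\left[\bar D\,q(\phi',\psi)\right]+\delta y\,(u\cdot\psi)=0\qquad\text{for all }\psi\in\Pi .$$

Taking $\psi=u$ shows that $D\ne0$. Choose the overall phase of $q$ so that $D=-\rho$ with $\rho>0$, and write $q=p+i\tilde p$ with real forms $p$ and $\tilde p$. The choices $\psi=e$ and $\psi=\phi'$ give

$$p(e,\phi')=0,\qquad p(\phi')=2\delta y^2/\rho>0 .$$

The real part of the definition of $D$ then gives $v^2p(e)=\rho+p(\phi')>\rho$. Evaluating the determinant of $p$ on the pair $e,\phi'$,

$$y^2\det p=p(e)\,p(\phi')>2\delta y^2/v^2,\qquad\text{so that}\qquad\delta<\tfrac12v^2\det p .\tag{23}$$

Now take any $n=e\cos\vartheta+u\sin\vartheta$, and let $C=\cos(\vartheta/2)$ and $S=\sin(\vartheta/2)$. In the orthonormal basis $f_+=Ce+Su$, $f_-=-Se+Cu$, we have $e=Cf_+-Sf_-$ and $n=Cf_++Sf_-$. Write $q(f_\pm)=q_\pm=p_\pm+i\tilde p_\pm$. Then

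$$q(e,n)=C^2q_+-S^2q_-,\qquad\det p\le p_+p_-,\qquad\sin^2\vartheta=4C^2S^2 .$$

Equations (10), (12) and (23) now give

$$\begin{aligned}\frac{n\cdot\mathcal M^2n}{v^2}&\le|C^2q_+-S^2q_-|^2+2C^2S^2p_+p_-\\&=C^4|q_+|^2+S^4|q_-|^2-2C^2S^2\tilde p_+\tilde p_-\ \le\ L(C^2+S^2)^2=L .\end{aligned}$$

This proves eq. (22).

By the min–max principle, $\mathcal M^2$ then has at least two physical eigenvalues no larger than $m_U^2$. Consequently, *if every physical scalar other than $h$ is heavier than $m_U$, the vacuum is the global minimum of $V$ and, up to gauge transformations, its only nonzero stationary point.* If $\phi'$ preserves electric charge, then $u$ is neutral. So *a second neutral symmetry-breaking stationary point implies a second neutral scalar of mass at most $m_U$.*

The constant in the last statement cannot be lowered uniformly in $m_h$. To see this, set $\delta=0$ and $\beta=\pi/4$ in eq. (7), and consider

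$$V=(1-\eta)V_*+\tfrac3{10}\eta L\left(r_{11}+r_{22}-\tfrac12v^2\right)^2,\qquad0<\eta<\tfrac58 .$$

By eq. (5), this expression satisfies unitarity at $\eta=0$ and at $\eta=1$, and hence at all intermediate values. It has two inequivalent minima, with $r_{12}=\pm v^2/4$. The masses are $m_h^2=\frac35\eta m_U^2$ and $m_H^2=m_A^2=m_U^2-\frac53m_h^2$. For $m_h=125$ GeV, the best possible threshold therefore lies between 693 and 712 GeV.

*The heavy spectrum.* Finally, these results can be related to the charged Higgs masses. Let $u\in U$ be a neutral unit vector, and choose the Higgs basis so that $u$ is the real neutral component of the second doublet. Let $iu$ be the imaginary neutral component and $u^+$ a charged component. With $Z_i$ the couplings (3) of the first two doublets,

$$u\cdot\mathcal M^2u-u^+\!\cdot\mathcal M^2u^+=\tfrac12v^2(Z_4+{\rm Re}\,Z_5),\qquad u\cdot\mathcal M^2u-(iu)\cdot\mathcal M^2(iu)=v^2\,{\rm Re}\,Z_5 .$$

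By eq. (4), $3(Z_4+{\rm Re}\,Z_5)=X_{33}-(Z_3-Z_4)$ and $6\,{\rm Re}\,Z_5=X_{33}-X_{44}$. Both differences are therefore at most $m_U^2$ in magnitude. If $m_{H^\pm}$ is the lightest charged Higgs mass, it follows that

$$\mathcal M^2\ge m_{H^\pm}^2-m_U^2\qquad\text{on }U.\tag{24}$$

The space $U$ has codimension one in the physical space. Thus for $m_{H^\pm}^2>2m_U^2$ the vacuum is unique, and one may take $M^2=m_{H^\pm}^2-m_U^2$ in the bounds above.

If instead a second neutral symmetry-breaking stationary point exists, eq. (22) gives $(iu)\cdot\mathcal M^2(iu)\le2m_U^2$. Since $\mathcal M^2$ is positive, the Cauchy–Schwarz inequality bounds it by $3m_U^2$ on the span of $e$, $u$ and $iu$. The second and third lightest neutral scalars and the lightest charged scalar then obey

$$m_2\le m_U,\qquad m_3\le\sqrt3\,m_U,\qquad m_{H^\pm}\le\sqrt2\,m_U .\tag{25}$$

I do not claim that the last two constants are optimal.

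## 4. Phenomenological Consequences of the Bounds

For $m_h=125$ GeV and $m_U=712$ GeV, eqs. (1) and (2) take the following values.

| $M$ (TeV) | largest $\sqrt{1-\kappa_V^2}$ | largest $1-\kappa_V$ | smallest $\kappa_\lambda/\kappa_V$ |
|---|---|---|---|
| 1.0 | 0.124 | $7.7\times10^{-3}$ | 0.00 |
| 1.5 | 0.044 | $9.8\times10^{-4}$ | 0.56 |
| 2.0 | 0.023 | $2.7\times10^{-4}$ | 0.75 |
| 3.0 | 0.010 | $5.0\times10^{-5}$ | 0.89 |

At large $M$, the order estimate of ref. [2] acquires its optimal coefficient:

$$\max|\cos(\beta-\alpha)|\simeq\frac{m_h\sqrt{m_U^2-m_h^2}}{M^2}=\left(\frac{296\ {\rm GeV}}M\right)^2 .\tag{26}$$

The factor of $m_h$ arises from combining unitarity with boundedness from below. Unitarity applied to the first row of $X$ gives only $|Z_6|^2\le\frac12(L^2-Z_1^2)$. At large $M$, the resulting limit on $1-\kappa_V$ is weaker than that from eq. (15) by the factor $(m_U^2+m_h^2)/(2m_h^2)\simeq17$.

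The second column of the table also limits the fermion couplings. With MSSM-type Yukawa couplings, for example, $|\kappa_b-\kappa_V|=\tan\beta\,|\cos(\beta-\alpha)|$ [2].

Suppose that a deviation in $\kappa_V$ is observed. Solving eq. (14) for $M$ shows that another neutral scalar with a nonzero $VV$ coupling must exist, with

$$M^2\le\frac{m_U^2}2+\sqrt{\frac{m_U^4}4+m_h^2(m_U^2-m_h^2)\,\frac{\kappa_V^2}{1-\kappa_V^2}}\ .\tag{27}$$

A tree-level deviation of 1% requires such a scalar below 0.96 TeV, and a deviation of 0.1% requires one below 1.5 TeV. Adding doublets does not relax these limits.

Equation (25) applies whenever the potential has a second neutral minimum. This includes the spontaneous breaking of CP or of any other discrete symmetry, as well as minima unrelated by symmetry. It yields $m_2\le712$ GeV and $m_{H^\pm}\le1.01$ TeV for every $N$. The latter agrees with the scale found numerically for $N=2$ in ref. [12]. Equation (25) also recovers the one charged and two additional neutral light states of ref. [13], with explicit constants and without assuming a CP-invariant potential.

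These results have three limitations.

1. They are tree-level statements. Loop corrections can be large near the unitarity limit, especially for $\kappa_\lambda$ [17].
2. Optimality refers to the theoretical constraints alone. Experimental data can exclude some of the models that saturate the bounds.
3. The proofs use the absence of cubic terms in $V$, which is automatic for doublets. A singlet with a cubic coupling can mix with $h$ at order $v/M$, and eq. (1) does not apply to it.

## 5. Conclusions

In any multi-doublet Higgs sector that is bounded from below and perturbatively unitary, the neutral masses and couplings obey $\sum_i\kappa_i^2m_i^4\le m_U^2\sum_i\kappa_i^2m_i^2$. As a result, the tree-level MSSM formula for $\cos^2(\beta-\alpha)$, with $m_Z$ replaced by $m_U$, is the exact upper limit for all such models. Once the heavy states lie above 1 TeV, the same replacement gives the exact lower limit on $\kappa_\lambda/\kappa_V$, and this ratio cannot exceed one. None of these limits depends on the number of doublets or on CP conservation.

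The same mass $m_U$ controls the vacuum structure. If all additional scalars are heavier than $m_U$, the tree-level potential has no competing vacuum. Conversely, a competing vacuum requires a new scalar no heavier than $m_U$, and a tree-level deviation of the $hVV$ coupling requires one within the limit (27).
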